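\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\wh}{\widehat}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator*{\med}{median}

\title{Memory complexity of sub-Gaussian mean estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mean of a random vector in $\R^d$ with finite covariance can be estimated with Gaussian accuracy at confidence level $1-e^{-t}$. The standard estimators with this property keep about $t$ vectors in memory, while the known methods that keep only a few vectors lose a power of the dimension. We determine how much memory is needed: up to the word length and a logarithmic factor, the answer is $d+\min(d,t)^2$. The upper bound is attained in one pass, without knowledge of the covariance, by solving a robust min-max problem on a random sketch of the data and lifting its solution back to $\R^d$. The lower bound holds for all randomized algorithms with a bounded number of passes. In particular, nearly linear memory suffices if and only if $t$ is at most of order $\sqrt d$, up to logarithmic factors.
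\end{abstract}

\section{Introduction.}
\label{sec:intro}

The sample mean can be computed while the observations arrive, by updating a single vector. Its deviations are large, however, when the data have heavy tails. Robust procedures repair the deviations, but they do so by comparing different parts of the sample with each other, and these parts have to be stored. This paper asks how much storage is unavoidable.

Let $X_1,\ldots,X_N$ be i.i.d.\ vectors in $\R^d$ with mean $\mu$ and covariance matrix $\Sigma$. Given $t\ge1$, an estimator $\wh\mu$ is called \emph{$\kappa$-sub-Gaussian} on a class of distributions if, for every member of the class,
\begin{equation}
\label{eq:subg}
\Prob\left(\|\wh\mu-\mu\|^2>\kappa\,\frac{\tr\Sigma+t\|\Sigma\|}{N}\right)\le e^{-t}.
\end{equation}
\citet{LM19} proved that \eqref{eq:subg} is achievable for all distributions with finite covariance, with an absolute constant $\kappa$. Polynomial-time constructions are due to \citet{H20}, \citet{CFB19} and \citet{DL22}, and later work has addressed the value of the constant \citep{GHP24} and other norms \citep{ACHLZ26}. The basic constructions start from about $t$ block averages, so they can be run in one pass while storing about $dt$ numbers.

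Another line of work insists on storing $O(d)$ numbers. For clipped stochastic gradient descent, \citet{TPBR22} obtained a squared error of order $t\tr\Sigma/N$. \citet{DNPSV24} improved the leading term to
\begin{equation}
\label{eq:clip}
\frac{\tr\Sigma+\sqrt{\|\Sigma\|\tr\Sigma}\,\bigl(t+\log\log N\bigr)}{N};
\end{equation}
see also the shrinkage estimator of \citet{CG18}. The bound \eqref{eq:clip} can exceed \eqref{eq:subg} by a factor of order $\sqrt d$. \citet{DKPP22} handle contaminated streams with nearly linear memory, but their sample size is quadratic in $d$ and their memory grows with $t$. These results leave open whether \eqref{eq:subg} can be achieved with linear memory and, if not, whether $dt$ numbers are required. We are not aware of any superlinear lower bound for the problem. We show that both answers are negative, and that the correct amount of memory is $d+\min(d,t)^2$.

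One step of our estimator uses the min-max principle studied by \citet{M20}, which originates in the works of \citet{AC11}, \citet{LM19} and \citet{LL20}. According to this principle, one estimates the \emph{differences} of risks robustly from block averages, and selects the parameter whose worst difference is smallest. For the loss
\[
\ell(z,x)=\tfrac12\|z-x\|^2,
\]
the criterion involves the data only through Euclidean distances, so it can be evaluated on a low-dimensional random sketch. The difficulty is that its solution is then a point of the sketch space, and by the time it has been found the blocks that produced it are gone. We resolve this by using two tests in the sketch space. They decide, as fresh blocks arrive, which ones to keep so that the sketch of their average stays close to the min-max solution.

The procedure has one parameter, an integer $1\le m\le t$ that controls the memory. With $C_0$ the absolute constant of Fact \ref{fact:vc} below, set
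\[
k=70m,\qquad s=200k,\qquad k_0=2C_0s+1,\qquad T=\lceil t/m\rceil,\qquad n=\left\lfloor\frac{N}{T(k_0+k)}\right\rfloor .
\]
Cut the stream into $T$ segments, each consisting of $k_0+k$ blocks of $n$ observations. At the start of a segment, draw a new $s\times d$ matrix $\Phi$ of uniform random signs. Its rows are independent, and the entries within each row are $2s$-wise independent. Let $W_j$ be the sum of the observations in the $j$-th block of the segment, and let $Z_j=\Phi W_j$.

Of the first $k_0$ blocks we store only the sketches $Z_1,\ldots,Z_{k_0}$. They define the robust proxy of the risk difference and the min-max solution
\begin{equation}
\label{eq:minmax}
\wh L(z,z')=\med_{j\le k_0}\bigl(\ell(z,Z_j)-\ell(z',Z_j)\bigr),
\qquad
\tilde z\in\argmin_{z\in\Theta}\max_{z'\in\Theta}\wh L(z,z'),
\end{equation}
where $\Theta\subset\R^s$ is a finite grid specified in section \ref{sec:main}. This is the proxy of \citet{M20} with the absolute value as its loss function. The smoother losses used there serve to identify the limiting distribution, which we do not need.

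For a function $g:\R^s\to\R$, let $Q(g)$ be the smallest number that is exceeded by at most $3k_0/100$ of the values $g(Z_1),\ldots,g(Z_{k_0})$. Start from $S=0\in\R^s$ and read the remaining $k$ blocks. Block $j$ is \emph{kept} if
\begin{equation}
\label{eq:keep}
g(Z_j)\le Q(g)\quad\text{both for } g=\ell(\tilde z,\cdot)\text{ and for } g=\ell(\tilde z,\cdot)-\ell(\tilde z+S,\cdot).
\end{equation}
In this case $S$ is replaced by $S+Z_j-\tilde z$. The estimate produced by the segment is the average of the observations in the kept blocks, or $0$ if there are none. Finally, $\wh\mu_m$ is the coordinate-wise approximate median of the $T$ segment estimates, in the sense of Fact \ref{fact:gk}.

Several ingredients are familiar from other settings. Sketching with random signs of limited independence goes back to \citet{AMS99} and \citet{CW09}, and random projections have been used to speed up outlier removal \citep{DHL19}. The second test in \eqref{eq:keep} is a steering rule of the kind introduced by \citet{B56}. Boosting confidence by a median of independent estimates is standard \citep{M15}. Our lower bound starts from the usual reduction of streaming to communication, which was applied to detecting covariance structure by \citet{DS18} and \citet{DH24}. It also uses Talagrand's transportation inequality, whose role in information-theoretic converses is discussed by \citet{BWO23}. Unlike in detection problems, the algorithm here may well succeed with high probability, and the task is to bound an exponentially small probability of failure from below.

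\subsection{Notation.}

We write $C,C_0,\ldots$ for absolute constants; the value of $C$ can change from line to line. The symbol $\|\cdot\|$ denotes the Euclidean norm of a vector and the spectral norm of a matrix, and $\|\cdot\|_F$ and $\langle\cdot,\cdot\rangle_F$ denote the Frobenius norm and inner product. We write $a\wedge b=\min(a,b)$. Logarithms are natural unless a base is shown, and $\KL(\cdot\,\|\,\cdot)$ is the Kullback--Leibler divergence.

\section{Statements of the main results.}
\label{sec:main}

Memory will be measured in bits, so we have to specify the format of the data and the model of computation.

\begin{assumption}
\label{ass:data}
The observations take values in $\{-2^b,\ldots,2^b\}^d$ for a known integer $b\ge1$.
\end{assumption}

After rescaling, this covers any fixed-point format. Some condition of this type is needed, since \eqref{eq:subg} requires a point mass to be recovered exactly. The assumption gives no control of higher moments in terms of $\Sigma$, and $b$ will not appear in any error bound. The grid in \eqref{eq:minmax} is
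\[
\Theta=(2s)^{-1}\mathbb Z^s\cap[-nd2^b,\,nd2^b]^s .
\]

\begin{assumption}
\label{ass:alg}
The algorithm reads $X_1,\ldots,X_N$ in this order $p$ times, and keeps a state in $\{0,1\}^M$ between consecutive observations. Each new state is an arbitrary function of the previous state, the current observation, its index, the number of the pass, and a random string independent of the data. The output is a function of the last state and the random string.
\end{assumption}

We call $p$ the number of passes and $M$ the memory. Neither the computation of a transition nor the random string is charged, which makes the lower bound stronger. The upper bound uses neither privilege: it counts the work space and all random bits that have to be remembered.

\begin{theorem}
\label{th:upper}
Let assumption \ref{ass:data} hold, let $m$ be an integer with $1\le m\le t$, and let $N\ge Ct$. Then $\wh\mu_m$ can be computed in one pass with
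\[
M\le C\bigl(d\log(2t)+m^2\bigr)\bigl(b+\log(Nd)\bigr)
\]
bits of memory. With probability at least $1-e^{-t}$,
\[
\|\wh\mu_m-\mu\|^2\le \frac CN\left(\frac tm\,\tr\Sigma+t\|\Sigma\|\right).
\]
\end{theorem}

The choice $m=d\wedge\lfloor t\rfloor$ yields \eqref{eq:subg}, because $\tr\Sigma\le d\|\Sigma\|$. The choice $m=\lfloor\sqrt d\wedge t\rfloor$ uses nearly linear memory and gives a squared error of order
\[
\frac1N\left(\tr\Sigma+t\|\Sigma\|+t\,\frac{\tr\Sigma}{\sqrt d}\right).
\]
Up to a constant this is never larger than \eqref{eq:clip}. It is of smaller order when, for instance, $t=\tr\Sigma/\|\Sigma\|$ is large and $o(d)$. It also requires no information about $\Sigma$.

The next result shows that the quadratic term in the memory cannot be removed.

\begin{theorem}
\label{th:lower}
Let $b\ge2\log_2(Nd)+18$, and consider any algorithm satisfying assumption \ref{ass:alg}. Let $D\le d\wedge t$ be a positive integer, and suppose that $\lambda\ge21$ satisfies
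\[
\lambda^5(pM+D)\le D^2,\qquad N\ge\lambda t .
\]
Then there is a distribution satisfying assumption \ref{ass:data}, supported on the first $D$ coordinates, for which the output $\wh\mu$ of the algorithm obeys
\[
\Prob\left(\|\wh\mu-\mu\|^2>\frac{\lambda}{1200\log\lambda}\cdot\frac{\tr\Sigma+t\|\Sigma\|}{N}\right)>e^{-t}.
\]
\end{theorem}

For example, let $t\ge d$ and $N\ge d^{1/5}t$. With nearly linear memory and a polylogarithmic number of passes, the error $\|\wh\mu-\mu\|$ must then exceed the sub-Gaussian benchmark by a factor $d^{1/10}$, up to logarithms. A stochastic gradient of the risk $\E\,\ell(z,X)$ equals $z-X$, so this conclusion applies to every stochastic gradient method with that much memory, whatever its clipping rule.

Together the two theorems determine the memory complexity, and they do so for every bound on the effective rank. For an integer $1\le r\le d$, let $\mathcal P_r$ be the class of distributions that satisfy assumption \ref{ass:data} and $\tr\Sigma\le r\|\Sigma\|$. For $r=d$ the last condition is void.

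\begin{corollary}
\label{cor:main}
There is an absolute constant $\kappa_0$ such that for every $\kappa\ge\kappa_0$ the following holds, with positive constants $c(\kappa)$ and $C(\kappa)$. Let $t\ge1$, $N\ge C(\kappa)t$ and $b\ge2\log_2(Nd)+18$. Then the smallest memory $M_\ast$ of a one-pass algorithm that is $\kappa$-sub-Gaussian on $\mathcal P_r$ satisfies
\[
c(\kappa)\bigl(d+(r\wedge t)^2\bigr)\le M_\ast\le Cb\,\bigl(d\log(2t)+(r\wedge t)^2\bigr).
\]
For algorithms with $p$ passes, the same lower bound holds for the product $pM$.
\end{corollary}

\begin{remark}
The corollary locates the threshold for sub-Gaussian performance, but we do not determine the exact loss below it. Let $D=d\wedge\lfloor t\rfloor$ and $d\le M\le D^2$, and let $N$ be large. Up to logarithms and the word length, the best $\kappa$ achievable in one pass lies between $(D^2/M)^{1/5}$ and $(D^2/M)^{1/2}$. The correct exponent remains open.
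\end{remark}

\subsection{Computational aspects.}
\label{sec:comp}

We verify the memory bound of Theorem \ref{th:upper}. Call a string of $O(b+\log(Nd))$ bits a word.

A row of $\Phi$ is generated from a random polynomial of degree less than $2s$ over the field with $2^{\lceil\log_2(2d)\rceil}$ elements, by taking one bit of its value at each of $d$ distinct points. Hence $\Phi$ is described by $O(m^2)$ words, and its entries are recomputed when needed. The sketches $Z_1,\ldots,Z_{k_0}$ are integer vectors and also occupy $O(m^2)$ words. Problem \eqref{eq:minmax} is solved by enumerating $\Theta\times\Theta$, which takes $O(m)$ further words, and so do the tests \eqref{eq:keep}. All arithmetic is exact, since the coordinates of $\tilde z$ and $S$ have denominator $2s$. The current block sum and the sum of the kept blocks occupy $2d$ words. All this space is reused from one segment to the next. The $d$ approximate medians take $O(d\log(2T))$ words by Fact \ref{fact:gk}, and the stated bound follows.

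The enumeration in \eqref{eq:minmax} is the only step whose running time is not polynomial. The proof uses nothing about $\tilde z$ beyond the bound \eqref{eq:pilot}, in which any absolute constant would do. Thus $\tilde z$ can be replaced by the output of a polynomial-time sub-Gaussian estimator applied to the stored sketches. We have not analyzed the bit complexity of this variant.

\section{Proofs.}

For Theorem \ref{th:upper}, we show in turn that $\tilde z$ is close to the mean of the sketches, that the kept blocks follow $\tilde z$, and that $\Phi$ does not contract the error of any average of blocks. For Theorem \ref{th:lower}, we hide the mean in a random direction. On an event of probability about $e^{-t}$, rare large observations occur often enough to cancel it. We show that an algorithm with little memory then behaves, with probability at least $e^{-t}$, as it would on pure noise.

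\subsection{Technical tools.}

We rely on three known results.

\begin{fact}[Vapnik--Chervonenkis inequality]
\label{fact:vc}
There is an integer $C_0$ with the following property. For any $s\ge1$ and any sample of at least $C_0s$ i.i.d.\ vectors in $\R^s$, with probability at least $1-e^{-s}$ the empirical and the true measures of every half-space and every closed ball differ by at most $1/100$.
\end{fact}

Both classes of sets have VC dimension $O(s)$, so this follows from the chaining bound for the expected deviation and the bounded differences inequality \citep[chapters 2--4]{DL01}.

\begin{fact}[\citealp{GK01}]
\label{fact:gk}
There is a deterministic one-pass algorithm that reads $T$ numbers, stores $O(\log(2T))$ of them together with as many counters, and returns an approximate median: a value $x$ such that at least $0.4T$ of the numbers are $\ge x$ and at least $0.4T$ are $\le x$.
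\end{fact}

\begin{fact}[\citealp{T96}]
\label{fact:t2}
Let $\gamma$ be the standard Gaussian measure on a Euclidean space. For every probability measure $\nu$ on this space there is a coupling of $Y\sim\nu$ and $G\sim\gamma$ such that the expected squared distance between $Y$ and $G$ is at most $2\KL(\nu\|\gamma)$.
\end{fact}

The required properties of the sketch are collected in the next lemma, which is proved in appendix \ref{sec:aux}.

\begin{lemma}
\label{lem:sketch}
For every positive semidefinite $\Sigma\in\R^{d\times d}$ and every $v\in\R^d$,
\[
\Prob\Bigl(\|\Phi\Sigma\Phi^\top\|>400(\tr\Sigma+s\|\Sigma\|)\Bigr)\le8^{-s},
\qquad
\Prob\Bigl(\|\Phi v\|^2<\frac s{48}\|v\|^2\Bigr)\le e^{-s/96}.
\]
\end{lemma}

The main step of the lower bound is the following estimate. It says that a random rank-one shift cannot reduce the Gaussian measure of a set by much. The point is that $\log(1/\gamma(E))$, which will represent the memory, is divided by the dimension $D$. The proof is given in section \ref{sec:window}.

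\begin{lemma}
\label{lem:window}
Let $\gamma$ be the standard Gaussian measure on $\R^{B\times D}$, let $\gamma(E)>0$, and let $\nu=\gamma(\cdot\,|\,E)$. Let $\pi_0$ and $\pi_1$ be probability measures with the same finite support in $\{u\in\R^B:\|u\|^2\le D/2\}$, and assume that $\E_{\pi_1}uu^\top=\sigma^2I_B$. For $\xi\in\R^D$, let $P_\xi$ be the law of $G+u\xi^\top/\sqrt D$, where $G\sim\gamma$ and $u\sim\pi_0$ are independent. Then, for $\xi\sim N(0,I_D)$,
\[
\E\log\frac{\gamma(E)}{P_\xi(E)}\le
\frac{\sigma^2}{D}\log\frac1{\gamma(E)}
+\frac{\sigma^2}{2D}\left(BD-\int\|y\|_F^2\,d\nu(y)\right)
+\frac{\E_{\pi_1}\|u\|^4}{2D}+\KL(\pi_1\|\pi_0).
\]
\end{lemma}

\subsection{Proof of Theorem \ref{th:upper}.}

The memory bound was checked in section \ref{sec:comp}. Since $T\le2t/m$, the condition $N\ge Ct$ guarantees that $n\ge1$. We first analyze one segment. Put
\[
\bar z=n\Phi\mu,\qquad \tau^2=400\,n\,(\tr\Sigma+s\|\Sigma\|).
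\]
Conditionally on $\Phi$, the sketches $Z_j$ are i.i.d.\ with mean $\bar z$. By Lemma \ref{lem:sketch}, outside an event of probability $8^{-s}$ their covariance matrix has norm at most $\tau^2$. Fix such a matrix $\Phi$. Chebyshev's inequality gives, for every unit vector $v$,
\begin{equation}
\label{eq:cheb}
\Prob\bigl(|\langle Z_1-\bar z,v\rangle|>10\tau\bigr)\le\frac1{100},
\qquad
\Prob\bigl(\|Z_1-\bar z\|>10\sqrt s\,\tau\bigr)\le\frac1{100}.
\end{equation}
Excluding a further event of probability $e^{-s}$, we also fix $Z_1,\ldots,Z_{k_0}$ for which the conclusion of Fact \ref{fact:vc} holds.

\medskip
\noindent\emph{The min-max solution.}
Let $L(z,z')=\frac12(\|z-\bar z\|^2-\|z'-\bar z\|^2)$, so that
\[
\ell(z,Z_j)-\ell(z',Z_j)=L(z,z')+\langle Z_j-\bar z,z'-z\rangle .
\]
By \eqref{eq:cheb} and Fact \ref{fact:vc}, for every unit vector $v$ at most $2\%$ of the stored sketches satisfy $\langle Z_j-\bar z,v\rangle>10\tau$. Applying this to $v$ and $-v$, we get
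\begin{equation}
\label{eq:proxy}
|\wh L(z,z')-L(z,z')|\le10\tau\|z-z'\|\qquad\text{for all }z,z'\in\R^s.
\end{equation}

Next we check that the grid contains a point $z_0$ with $\|z_0-\bar z\|\le\tau$. An integer-valued random variable whose mean is at distance $\delta\le1/2$ from $\mathbb Z$ has variance at least $\delta(1-\delta)\ge\delta/2$. Each coordinate of $Z_1$ is integer-valued with variance at most $\tau^2$. Hence each coordinate of $\bar z$ is within $2\tau^2\wedge(4s)^{-1}\le\tau/\sqrt{2s}$ of $(2s)^{-1}\mathbb Z$. As $\bar z$ lies in the cube defining $\Theta$, the nearest grid point has the required property.

By \eqref{eq:proxy},
\[
\max_{z'\in\Theta}\wh L(z_0,z')\le\sup_{x\ge0}\left(\frac{\tau^2-x^2}2+10\tau(x+\tau)\right)=60.5\,\tau^2 .
\]
The definition of $\tilde z$ therefore implies that $\wh L(\tilde z,z_0)\le60.5\,\tau^2$. On the other hand, with $x=\|\tilde z-\bar z\|$, the bound \eqref{eq:proxy} gives $\wh L(\tilde z,z_0)\ge(x^2-\tau^2)/2-10\tau(x+\tau)$. Thus $x^2-20\tau x-142\tau^2\le0$, and
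\begin{equation}
\label{eq:pilot}
\|\tilde z-\bar z\|\le26\tau .
\end{equation}

\medskip
\noindent\emph{The kept blocks.}
We have $\ell(\tilde z,z)-\ell(\tilde z+S,z)=\langle z-\tilde z,S\rangle-\|S\|^2/2$, and the tests \eqref{eq:keep} are invariant under increasing transformations of $g$. We may therefore write them in terms of
\[
g_1(z)=\|z-\tilde z\|,\qquad g_2(z)=\langle z-\tilde z,S\rangle .
\]
The set $\{g_1>Q(g_1)\}$ is the complement of a closed ball, and $\{g_2>Q(g_2)\}$ is a half-space or is empty. Each has empirical measure at most $3/100$, hence true measure at most $4/100$. So each block is kept with conditional probability at least $0.92$, given the previous ones. Let $J$ be the set of kept blocks. By the Azuma--Hoeffding inequality,
\[
\Prob(|J|<k/2)\le e^{-2(0.42)^2k}\le e^{-k/3}.
\]

Set $\omega=36\tau$. By \eqref{eq:cheb}, \eqref{eq:pilot} and Fact \ref{fact:vc}, each of the sets $\{g_1>\sqrt s\,\omega\}$ and $\{g_2>\omega\|S\|\}$ has empirical measure at most $2/100$. Consequently $Q(g_1)\le\sqrt s\,\omega$ and $Q(g_2)\le\omega\|S\|$. If $S_i$ denotes the value of $S$ after $i$ of the $k$ blocks, then
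\[
\|S_i\|^2\le\|S_{i-1}\|^2+2\omega\|S_{i-1}\|+s\omega^2 ,
\]
whether or not the $i$-th block is kept. The numbers $a_i=i+\sqrt{is}$ satisfy
\[
a_{i-1}^2+2a_{i-1}+s=i^2-1+2i\sqrt{(i-1)s}+is\le a_i^2,
\]
so $\|S_i\|\le a_i\omega$ by induction. Let $\wh\theta=(n|J|)^{-1}\sum_{j\in J}W_j$ be the estimate of the segment. If $|J|\ge k/2$, then
\begin{equation}
\label{eq:sketched}
n\|\Phi(\wh\theta-\mu)\|=\left\|\frac{S_k}{|J|}+\tilde z-\bar z\right\|\le2\bigl(1+\sqrt{200}\bigr)\omega+26\tau\le C\tau .
\end{equation}

\medskip
\noindent\emph{Return to $\R^d$.}
The set $J$ depends on $\Phi$. However, $\wh\theta-\mu$ is one of fewer than $2^k$ vectors, indexed by the nonempty sets of blocks, and this family does not depend on $\Phi$. Condition on the data and apply the second part of Lemma \ref{lem:sketch} to each member of the family. Outside an event of probability $2^ke^{-s/96}\le e^{-k}$, all of them satisfy $\|v\|^2\le48\|\Phi v\|^2/s$. Combining this with \eqref{eq:sketched} and the inequality $n\ge N/(2T(k_0+k))$, we obtain
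\begin{equation}
\label{eq:segment}
\|\wh\theta-\mu\|^2\le C\,\frac{\tr\Sigma+s\|\Sigma\|}{sn}\le\varepsilon^2,
\qquad\text{where}\quad
\varepsilon^2:=\frac{C'}N\left(\frac tm\tr\Sigma+t\|\Sigma\|\right).
\end{equation}
The total probability of the excluded events is at most
\[
8^{-s}+e^{-s}+e^{-k/3}+e^{-k}\le4e^{-70m/3}\le e^{-20m}.
\]

\medskip
\noindent\emph{Combining the segments.}
Call a segment good if its estimate satisfies \eqref{eq:segment}. The segments are independent, so the probability that at least $T/10$ of them are not good is at most $2^Te^{-2mT}\le e^{-mT}\le e^{-t}$. Suppose that this does not happen, and fix a coordinate. By Fact \ref{fact:gk}, at least $0.4T$ of the segment estimates are at least as far from $\mu$ in this coordinate as $\wh\mu_m$ is. At least $0.3T$ of those are good. Summing over the coordinates gives
\[
0.3\,T\,\|\wh\mu_m-\mu\|^2\le\sum_{\text{good segments}}\|\wh\theta-\mu\|^2\le T\varepsilon^2,
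\]
which completes the proof. \qed

\subsection{Proof of Theorem \ref{th:lower}.}

We first treat algorithms that accept real vectors, and pass to the integer grid at the end. Identify $\R^D$ with the span of the first $D$ coordinates. The hypotheses imply that $t\ge D\ge\lambda^5$ and $\log\lambda\ge3$. Set
\[
B=\left\lfloor\frac D{\lambda^3}\right\rfloor,\qquad
H=\left\lfloor\frac{\lambda t}{12B\log\lambda}\right\rfloor,\qquad
K=HB,\qquad q=\frac KN .
\]
Then $B\ge D/(2\lambda^3)\ge\lambda$ and $H\ge1$, and therefore
\begin{equation}
\label{eq:K}
\frac{\lambda t}{24\log\lambda}\le K\le\frac{\lambda t}{12\log\lambda}<N .
\end{equation}

\medskip
\noindent\emph{The family of distributions.}
For $\xi\in\R^D$, let
\begin{equation}
\label{eq:hard}
X=\eta\left(\zeta+U\,\frac{\xi}{\sqrt D}\right).
\end{equation}
Here $\eta$, $\zeta$ and $U$ are independent, $\eta$ is a Bernoulli variable with mean $q$, and $\zeta\sim N(0,I_D)$. The variable $U$ equals $1-\lambda$ with probability $\lambda^{-2}$, and $1$ otherwise. We have $\E U=1-1/\lambda$ and $\E U^2\le2$, so the mean of $X$ is $\mu_\xi=q(1-1/\lambda)\xi/\sqrt D$. For $\xi$ in the set $\Xi=\{D/2\le\|\xi\|^2\le2D\}$,
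\begin{equation}
\label{eq:moments}
\|\mu_\xi\|\ge\frac23\,q,\qquad \|\E XX^\top\|\le5q .
\end{equation}

Call an observation active if its variable $\eta$ equals $1$. The probability that exactly $K$ observations are active is at least $(8K)^{-1/2}$ \citep[Lemma 17.5.1]{CT06}. Condition on this event, on the positions of the active observations, and on the random string of the algorithm. The joint law of the positions and the string does not depend on $\xi$.

Split the stream into $H$ consecutive windows, each containing $B$ active observations, and arrange those of window $h$ as the rows of a matrix $Y_h\in\R^{B\times D}$. The matrices $Y_h$ are independent and have the law $P_\xi$ of Lemma \ref{lem:window}, where $\pi_0$ is the law of $B$ independent copies of $U$.

Let $\pi_1$ be the law of $B$ independent variables that equal $1-\lambda$ with probability $1/\lambda$, and $1$ otherwise. These variables are centered, with variance $\sigma^2=\lambda-1$ and fourth moment at most $\lambda^3$. On the common support of $\pi_0$ and $\pi_1$ we have $\|u\|^2\le B\lambda^2\le D/2$. Moreover,
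\begin{equation}
\label{eq:pi}
\E_{\pi_1}\|u\|^4\le B^2\lambda^2+B\lambda^3\le2B^2\lambda^2,
\qquad
\KL(\pi_1\|\pi_0)\le\frac{B\log\lambda}\lambda .
\end{equation}

\medskip
\noindent\emph{The transcript.}
Let $\Pi$ be the list of the states of the algorithm at the ends of all windows in all passes. It takes at most $2^{pHM}$ values and determines the output.

The equality $\Pi=a$ holds if and only if, in every pass, each window carries the state that $a$ prescribes at its beginning to the state that $a$ prescribes at its end. This is a separate condition on each window. Hence there are sets $E_{a,h}$ such that
\[
\{\Pi=a\}=\{Y_1\in E_{a,1},\ldots,Y_H\in E_{a,H}\}.
\]
Let $R_\xi$ be the law of $\Pi$ when $Y_h\sim P_\xi$, and let $R$ be its law when the $Y_h$ are independent with law $\gamma$. Then
\[
R_\xi(a)=\prod_{h\le H}P_\xi(E_{a,h}),\qquad R(a)=\prod_{h\le H}\gamma(E_{a,h}).
\]

Apply Lemma \ref{lem:window} to every $E_{a,h}$ with $R(a)>0$, sum over $h$, and average over $a\sim R$. The first terms add up to $\sigma^2/D$ times the entropy of $R$, and this entropy is at most $pHM$. The second terms average to zero, since $\gamma(\cdot\,|\,E_{a,h})$ is the conditional law of $Y_h\sim\gamma$ given $\Pi=a$. In view of \eqref{eq:pi}, for $\xi\sim N(0,I_D)$,
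\[
\E\,\KL(R\|R_\xi)\le H\left(\frac{\lambda pM}D+\frac{B^2\lambda^2}D+\frac{B\log\lambda}\lambda\right).
\]
By the hypothesis, $\lambda pM/D\le D/\lambda^4\le2B/\lambda$, and by the choice of $B$, $B^2\lambda^2/D\le B/\lambda$. Using \eqref{eq:K}, we conclude that
\begin{equation}
\label{eq:kl}
\E\,\KL(R\|R_\xi)\le\frac{K(3+\log\lambda)}\lambda\le\frac{2K\log\lambda}\lambda\le\frac t6 .
\end{equation}

\medskip
\noindent\emph{Change of measure.}
Let $\mathbb Q_0$ and $\mathbb Q_1$ be the joint laws of the positions, the random string, the vector $\xi\sim N(0,I_D)$ and the transcript, when the transcript is drawn from $R$ and from $R_\xi$ respectively. Averaging \eqref{eq:kl} gives $\KL(\mathbb Q_0\|\mathbb Q_1)\le t/6$. Consider the event
\[
\mathcal E=\bigl\{\xi\in\Xi,\ \|\wh\mu-\mu_\xi\|\ge\|\mu_\xi\|\bigr\}.
\]
Under $\mathbb Q_0$ the output is independent of $\xi$. Every point is at distance at least $\|\mu_\xi\|$ from one of $\mu_\xi$ and $\mu_{-\xi}=-\mu_\xi$. By symmetry and Chebyshev's inequality,
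\[
\mathbb Q_0(\mathcal E)\ge\tfrac12\,\Prob(\xi\in\Xi)\ge\tfrac12(1-8/D)\ge\tfrac13 .
\]
The data processing inequality yields $t/6\ge\mathbb Q_0(\mathcal E)\log(1/\mathbb Q_1(\mathcal E))-\log2$, so that $\mathbb Q_1(\mathcal E)\ge e^{-t/2}/8$.

We now remove the conditioning on the number of active observations. It follows that there exists $\xi\in\Xi$ such that, for an i.i.d.\ sample from \eqref{eq:hard},
\begin{equation}
\label{eq:real}
\Prob\left(\|\wh\mu-\mu_\xi\|\ge\frac23\,q\right)\ge\frac{e^{-t/2}}{8\sqrt{8K}}>e^{-t}.
\end{equation}
The last step uses $K\le t^2$ and $t\ge21^5$.

\medskip
\noindent\emph{Rounding.}
Let $A=100N\sqrt D$, and let $F(x)$ be a point of $\{-2^b,\ldots,2^b\}^D$ nearest to $Ax$. Given an algorithm for integer data, feed it the vectors $F(X_i)$ and divide its output by $A$. This is an algorithm for real data with the same $p$ and $M$, so \eqref{eq:real} holds for it with some $\xi\in\Xi$. We claim that the law of $F(X)$ for this $\xi$ has the required property.

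For every $x$ we have $\|F(x)-Ax\|\le\sqrt D/2+2^{-b}\|Ax\|^2$. Since $\E U^4\le1+\lambda^2$,
\[
\E\|X\|^4\le8\bigl(3D^2+4(1+\lambda^2)\bigr)\le64D^2 .
\]
As $2^b\ge2^{18}N^2D^2$, it follows that
\[
\bigl(\E\|F(X)-AX\|^2\bigr)^{1/2}\le\frac{\sqrt D}2+2^{-b}\cdot8DA^2\le\sqrt D\le\frac{Aq}{100}.
\]
Together with \eqref{eq:moments}, this shows that the mean $\mu$ and the covariance $\Sigma$ of $F(X)$ satisfy
\[
\|\mu-A\mu_\xi\|\le\frac{Aq}{100},\qquad\|\Sigma\|\le6A^2q,\qquad\tr\Sigma\le D\|\Sigma\|\le6A^2qt .
\]
Hence, with probability greater than $e^{-t}$, the output of the original algorithm is at distance at least $Aq/2$ from $\mu$. Finally, by \eqref{eq:K},
\[
\frac{A^2q^2}{4}=\frac{K}{48t}\cdot\frac{12A^2qt}{N}>\frac{\lambda}{1200\log\lambda}\cdot\frac{\tr\Sigma+t\|\Sigma\|}N ,
\]
which proves the theorem. \qed

\subsection{Proof of Corollary \ref{cor:main}.}

Let $D=r\wedge\lfloor t\rfloor$, so that $D\ge(r\wedge t)/2$. On $\mathcal P_r$ we have $(t/D)\tr\Sigma\le2\tr\Sigma+t\|\Sigma\|$. Hence Theorem \ref{th:upper} with $m=D$ gives the upper bound.

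Conversely, let an algorithm with $p$ passes and memory $M$ be $\kappa$-sub-Gaussian on $\mathcal P_r$. This class contains the point masses at all $x\in\{0,1\}^d$, and each of them must be recovered exactly with probability greater than $1/2$. For a fixed random string there are at most $2^M$ outputs. Therefore $2^M>2^{d-1}$, that is, $M\ge d\ge D$.

Choose $\lambda=\lambda(\kappa)\ge21$ with $\lambda\ge1200\kappa\log\lambda$, and take $C(\kappa)\ge\lambda$. The distribution in Theorem \ref{th:lower} is supported on $D\le r$ coordinates, so it belongs to $\mathcal P_r$. The memory condition of that theorem must therefore fail, which gives $2pM\ge pM+D>D^2/\lambda^5$. \qed

\subsection{Proof of Lemma \ref{lem:window}.}
\label{sec:window}

For fixed $u$ and $\xi$, the density of $G+u\xi^\top/\sqrt D$ with respect to $\gamma$ is $e^{\phi(y,u,\xi)}$, where
\[
\phi(y,u,\xi)=\frac{\langle y^\top u,\xi\rangle}{\sqrt D}-\frac{\|u\|^2\|\xi\|^2}{2D}.
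\]
Let $\Gamma$ be the law of a pair $(Y,G)$ provided by Fact \ref{fact:t2}. Thus $Y\sim\nu$, $G\sim\gamma$, and
\begin{equation}
\label{eq:coupling}
\E\|Y-G\|_F^2\le2\KL(\nu\|\gamma)=2\log\frac1{\gamma(E)} .
\end{equation}
For every $\xi$,
\[
\frac{P_\xi(E)}{\gamma(E)}=\int e^{\phi(y,u,\xi)}\,d(\Gamma\otimes\pi_0).
\]
By Jensen's inequality, every probability measure $\Lambda$ that is absolutely continuous with respect to $\Gamma\otimes\pi_0$ satisfies
\begin{equation}
\label{eq:gibbs}
\log\frac{P_\xi(E)}{\gamma(E)}\ge\int\phi(y,u,\xi)\,d\Lambda-\KL(\Lambda\|\Gamma\otimes\pi_0),
\end{equation}
provided that the terms on the right are finite.

We choose $\Lambda$ depending on $\xi$. Let $V=(Y,G,u)\sim\Gamma\otimes\pi_1$, let $\zeta\sim N(0,I_D)$ be independent of $V$, and set
\[
\alpha=\frac{\|u\|^2}D\le\frac12,\qquad \xi=\frac{G^\top u}{\sqrt D}+\sqrt{1-\alpha}\,\zeta .
\]
Given $u$, the vector $G^\top u/\sqrt D$ has law $N(0,\alpha I_D)$. Hence $\xi\sim N(0,I_D)$, and $\xi$ is independent of $u$. Apply \eqref{eq:gibbs} with $\Lambda$ equal to the conditional law of $V$ given $\xi$, and average over $\xi$. Writing $I(V;\xi)$ for the mutual information, we get
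\begin{equation}
\label{eq:avg}
\E\log\frac{P_\xi(E)}{\gamma(E)}\ge\E\,\phi(Y,u,\xi)-I(V;\xi)-\KL(\pi_1\|\pi_0).
\end{equation}

Given $V$, the vector $\xi$ is Gaussian with covariance $(1-\alpha)I_D$. Since $-\log(1-\alpha)\le\alpha+\alpha^2$ for $\alpha\le1/2$,
\[
I(V;\xi)=-\frac D2\,\E\log(1-\alpha)\le\frac{B\sigma^2}2+\frac{\E_{\pi_1}\|u\|^4}{2D}.
\]
Next, $u$ is independent of $(Y,G)$, it is independent of $\xi$, and $\E uu^\top=\sigma^2I_B$. Therefore
\[
\E\,\phi(Y,u,\xi)=\frac{\E\langle Y^\top u,G^\top u\rangle}D-\frac{B\sigma^2}2
=\frac{\sigma^2}D\,\E\langle Y,G\rangle_F-\frac{B\sigma^2}2 .
\]
Substituting both relations in \eqref{eq:avg} gives
\[
\E\log\frac{\gamma(E)}{P_\xi(E)}\le\frac{\sigma^2}D\bigl(BD-\E\langle Y,G\rangle_F\bigr)+\frac{\E_{\pi_1}\|u\|^4}{2D}+\KL(\pi_1\|\pi_0).
\]
Since $\E\|G\|_F^2=BD$,
\[
BD-\E\langle Y,G\rangle_F=\tfrac12\bigl(BD-\E\|Y\|_F^2\bigr)+\tfrac12\,\E\|Y-G\|_F^2 ,
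\]
and the claim follows from \eqref{eq:coupling}. \qed

\appendix
\section{Auxiliary results.}
\label{sec:aux}

\subsection{Proof of Lemma \ref{lem:sketch}.}

We may assume that $\Sigma\ne0$ and $v\ne0$. Put $\beta=\tr\Sigma+s\|\Sigma\|$, fix a unit vector $w\in\R^s$, and let $\Psi=\|\Sigma^{1/2}\Phi^\top w\|^2$. The variable $\Psi^s$ is a polynomial of degree $2s$ in the entries of $\Phi$. When bounding its expectation we may therefore treat all entries as independent. In that case $\E e^{\langle\Phi^\top w,x\rangle}\le e^{\|x\|^2/2}$ for all $x\in\R^d$.

Following \citet{HKZ12}, introduce an independent vector $\zeta\sim N(0,I_d)$. For $a=s/(4\beta)$ we have $2a\|\Sigma\|\le1/2$, and hence
\[
\E e^{a\Psi}=\E e^{\sqrt{2a}\,\langle\Phi^\top w,\Sigma^{1/2}\zeta\rangle}
\le\E e^{a\zeta^\top\Sigma\zeta}=\det(I_d-2a\Sigma)^{-1/2}\le e^{2a\tr\Sigma}\le e^{s/2}.
\]
Since $x^s\le(s/(ea))^se^{ax}$ for $x\ge0$, it follows that $\E\Psi^s\le(4\beta/\sqrt e)^s\le(2.5\beta)^s$. By Markov's inequality, $\Prob(\Psi>100\beta)\le40^{-s}$.

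Take a union bound over a $1/2$-net of the unit sphere of $\R^s$ with at most $5^s$ points. The norm $\|\Sigma^{1/2}\Phi^\top\|$ is at most twice the maximum of $\|\Sigma^{1/2}\Phi^\top w\|$ over the net, and the first inequality of the lemma follows.

For the second inequality, let $\varphi$ be a row of $\Phi$. By $4$-wise independence, $\E\langle\varphi,v\rangle^2=\|v\|^2$ and $\E\langle\varphi,v\rangle^4\le3\|v\|^4$. The Paley--Zygmund inequality shows that $\langle\varphi,v\rangle^2\ge\|v\|^2/2$ with probability at least $1/12$. The rows are independent, so by Chernoff's bound at least $s/24$ of them have this property, except with probability $e^{-s/96}$. In that case $\|\Phi v\|^2\ge s\|v\|^2/48$. \qed

\end{document}
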